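# A short proof of superrosiness for real closed fields with a dense Mann group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein, Ealy and Günaydın proved that a real closed field with a dense multiplicative group $G$ having the Mann property and finite quotients $G/G^{[p]}$ is superrosy of þ-rank $\omega$, and that $G$ has þ-rank 1. They deduced this from a general theorem on o-minimal structures with a dense predicate. We give short, self-contained proofs of both theorems. One exchange lemma yields all the upper bounds on ranks.

## 1. Introduction

A subgroup $G$ of the multiplicative group of a field $R$ has the *Mann property* if every equation $c_1x_1+\dots+c_nx_n=1$ over $R$ has only finitely many nondegenerate solutions in $G$. A solution is *nondegenerate* if no nonempty subsum vanishes. Write $G^{[m]}=\{g^m:g\in G\}$.

We prove Theorems 1.1 and 1.3 of Berenstein, Ealy and Günaydın [BEG].

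**Theorem 1.** *Let $R$ be a real closed field and $G$ a dense subgroup of $R^{>0}$ with the Mann property. Suppose that $G^{[p]}$ has finite index in $G$ for every prime $p$. Then $(R,G)$ is superrosy of þ-rank $\omega$, and $G$ has þ-rank $1$.*

**Theorem 2.** *Let $R$ be an o-minimal expansion of an ordered group in a language $L$, and let $G\subseteq R$. Suppose the following hold in every model of $\mathrm{Th}(R,G)$.*

1. *$G$ is a dense subset of an interval $(e,\infty)$, and no definable function maps a Cartesian power of $G$ onto an interval.*
2. *Every formula is equivalent to a Boolean combination of formulas $\exists y\in G^n\,\varphi(x,y)$, with $\varphi$ an $L$-formula.*
3. *Every definable subset of $G$ is a finite union of sets $E\cap S$, where $E$ is $L$-definable and $S$ is a $\emptyset$-definable dense subset of $G$.*

*Then $(R,G)$ is superrosy of þ-rank at most $\omega$, and $G$ has þ-rank $1$. If $R$ expands a field, then $(R,G)$ has þ-rank exactly $\omega$.*

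### Previous work

The proof in [BEG] has four layers.

- It imports smallness, near model completeness and a back-and-forth system from van den Dries and Günaydın [DG].
- It describes the definable subsets of every $G^n$.
- It develops a theory of small sets, using cell decomposition and induction on dimension.
- It analyses þ-dividing in one variable, then applies Onshuus's coordinatization theorem [O] and the rank inequalities for images and products from [EO].

The theory of small sets is taken further in [EGH]. Related superrosiness results for pairs of geometric structures are due to Boxall [B]; see also [BV]. For Theorems 1 and 2 themselves, I know of no earlier proof simpler than that of [BEG].

### What is new

The proof below uses none of these results. Its prerequisites are compactness, back-and-forth, basic facts on real closed fields and, for Theorem 2, o-minimal uniform finiteness. There are three simplifications.

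- Two short lemmas on open subsets of the line replace the analysis of $G^n$ and the theory of small sets.
- An exchange argument with an ordinal cost replaces coordinatization and the rank inequalities.
- The Mann property is used only once, to turn algebraic dependence into multiplicative dependence. Smallness and the required description of 1-types follow directly.

There are two by-products. The hypothesis of [BEG, Theorem 1.3] on subsets of $G^n$ for $n>1$ is unnecessary, and is omitted from Theorem 2. In the field case we also obtain the exact rank $\omega m+n$ of $R^m\times G^n$.

Some ideas are borrowed. Halving intervals, working with the sets $f(G^n)$, and embedding $G^n$ linearly in $R$ come from [BEG]. The back-and-forth in Section 5 is a streamlined form of the one in [DG]. The link between rank one and exchange for imaginaries goes back to Gagelman [Ga]; see also [FKM, Appendix A].

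## 2. Conventions and a criterion

We work in a monster model $(R,G)$, where $R$ is an o-minimal $L$-structure expanding an ordered group. The letters $A,B$ denote *parameter sets*, that is, subsets of $R$ of size less than the degree of saturation. "Definable" allows parameters and refers to $(R,G)$ unless $L$ is specified. The closures $\operatorname{acl}$ and $\operatorname{dcl}$ are taken in $(R,G)^{\rm eq}$. Juxtaposition of parameters, as in $\operatorname{acl}(AG)$, means union. Intervals are open and nonempty, with endpoints in $R\cup\{\pm\infty\}$.

Let $b$ and $C$ be possibly imaginary. A formula $\psi(x,b)$ *strongly divides* over $C$ if $b\notin\operatorname{acl}(C)$ and $\{\psi(x,b'):b'\equiv_Cb\}$ is $k$-inconsistent for some $k$. In that case
$$\psi(a,b)\ \Longrightarrow\ b\in\operatorname{acl}(Ca)\setminus\operatorname{acl}(C),\tag{$*$}$$
since $b$ has fewer than $k$ conjugates over $Ca$.

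The *þ-rank* $\rho$ is defined as follows. Consistent formulas have rank $\ge0$. We have $\rho(\varphi(x,c))\ge\alpha+1$ if some $\psi(x,b)$ of rank $\ge\alpha$ implies $\varphi(x,c)$ and strongly divides over some $C$ containing $c$. The limit clause is the usual one. A theory is *superrosy* if every formula has ordinal rank, and the þ-rank of the structure is $\rho(R)$.

In the successor clause, we may replace $C$ by a parameter set containing any prescribed $A$. Indeed, choose $A'\supseteq A$ with $C\subseteq\operatorname{dcl}(A')$, and replace $b$ by a $C$-conjugate outside $\operatorname{acl}(A')$. In particular, rank depends only on the set defined and is unchanged by naming constants.

Call a set *thin* if it equals $f(G^n)$ for some $L$-definable $f:R^n\to R$. When $G$ is infinite, the union of thin sets $f(G^n)$ and $f'(G^{n'})$ is thin: send $(x,x',u,v)$ to $f(x)$ if $u=v$, and to $f'(x')$ otherwise.

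Both theorems follow from this criterion.

**Theorem 3.** *Suppose that $G$ is a dense subset of an interval $J=(e,\infty)$, and that:*

- **(A)** *No thin set contains an interval.*
- **(B)** *Every $A$-definable $X\subseteq R$ either lies in $\operatorname{acl}(AG)$ or contains $I\setminus T$ for some interval $I$ and thin set $T$.*
- **(C)** *Every definable subset of $G$ is a finite union of points and sets $I\cap S$, where $I\subseteq J$ is an interval and $S$ is a $\emptyset$-definable dense subset of $G$.*

*Then $(R,G)$ is superrosy and $\rho(R^m\times G^n)\le\omega m+n$. Equality holds if $m=0$ or if $R$ expands a field.*

## 3. Proof of the criterion

### Open sets

The first two lemmas use only (C) and the density of $G$ in $J$.

**Lemma 4.** *Every definable open $U\subseteq R$ is a finite union of intervals.*

*Proof.* If $V\subseteq J$ is definable and open, then $\overline V=\overline{V\cap G}$ is a finite union of points and intervals, by (C). The same follows for every definable open $V\subseteq R$, since its positive and negative parts can be moved into $J$ by translation and reflection.

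Applying this to each convex component of $U$ shows that the components are intervals. Now let $V$ be the union of the left halves $(u,\frac{u+v}2)$ of the bounded components $(u,v)$. This set is definable and open, so $\overline V$ has finite boundary. Every midpoint $\frac{u+v}2$ lies in that boundary. Hence there are finitely many components. ∎

**Lemma 5.** *Let $(U_y)$ be a definable family of open subsets of $R$, possibly indexed by imaginaries. If each point lies in $U_y$ for at most $k$ indices $y$, then $U_y\neq\emptyset$ for only finitely many $y$.*

*Proof.* Use induction on $k$, the case $k=0$ being trivial. Let $V$ be the set of points lying in $U_y$ for exactly $k$ indices. Then $V$ is open, and $x\mapsto\{y:x\in U_y\}$ is locally constant on $V$. By Lemma 4, $V$ is a finite union of intervals, and no interval splits into two nonempty definable open sets. So the map is constant on each of these intervals, and only finitely many $U_y$ meet $V$. Discard those indices and apply the induction hypothesis. ∎

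### Exchange

**Lemma 6.** *Let $A\subseteq B$ and $a\in R$. Let $b\in\operatorname{dcl}(B)$ satisfy $b\in\operatorname{acl}(Aa)\setminus\operatorname{acl}(A)$. Then $a\in\operatorname{acl}(BG)$. If $a\in G$, then $a\in\operatorname{acl}(B)$.*

*Proof.* Since $b\in\operatorname{acl}(Aa)$, there are $k$ and an $A$-definable family $(X_y)$ of subsets of $R$ such that $a\in X_b$ and each point lies in $X_y$ for at most $k$ indices. The set $X_b$ is $B$-definable.

*Claim. Let $\mathcal D$ be a $\emptyset$-definable family of subsets of $R$ whose finite intersections are dense in $R$. Then $X_b$ contains no set $I\cap D$ with $I$ an interval and $D\in\mathcal D$.*

Let $U_y$ be the union of all intervals $I$ such that $I\cap D\subseteq X_y$ for some $D\in\mathcal D$. If $k+1$ of the $U_y$ had a common point, then by density so would the corresponding $X_y$. By Lemma 5, the $A$-definable set $\{y:U_y\ne\emptyset\}$ is therefore finite. So it does not contain $b$, which proves the claim.

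Every thin set belongs to a $\emptyset$-definable family of thin sets, obtained by varying its parameters. By (A), the claim applies to the family of their complements. Thus $X_b$ contains no set $I\setminus T$ with $T$ thin, and (B) gives $a\in\operatorname{acl}(BG)$.

Next, $J$ is $\emptyset$-definable, being the interior of $\overline G$. So for each $S$ as in (C), the claim applies to the single dense set $S\cup(R\setminus J)$. Thus $X_b$ contains no set $I\cap S$ with $I\subseteq J$. By (C), $X_b\cap G$ is finite, and so lies in $\operatorname{acl}(B)$. ∎

### Upper bounds

For a tuple or imaginary $a$, define the *cost* $w(a/A)$ to be the least ordinal $\omega m+n$ such that
$$a\in\operatorname{acl}(A,r_1,\dots,r_m,g_1,\dots,g_n)\quad\text{for some } r_i\in R,\ g_j\in G.$$

**Lemma 7.** *If $A\subseteq B$, $b\in\operatorname{dcl}(B)$ and $b\in\operatorname{acl}(Aa)\setminus\operatorname{acl}(A)$, then $w(a/B)<w(a/A)$.*

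*Proof.* Let $t=(r_1,\dots,r_m,g_1,\dots,g_n)$ witness $w(a/A)$. Then $b\in\operatorname{acl}(At)$. Take the least $i\ge1$ with $b\in\operatorname{acl}(At_{\le i})$, and apply Lemma 6 to $t_i$ and the sets $At_{<i}\subseteq Bt_{<i}$.

If $t_i$ is one of the $g$'s, then $t_i\in\operatorname{acl}(Bt_{<i})$, so over $B$ it can be deleted from $t$. If it is one of the $r$'s, then $t_i\in\operatorname{acl}(Bt_{<i}G)$, so over $B$ it can be replaced by finitely many elements of $G$. Either way the cost drops. ∎

We now show by induction on $\alpha<\omega^2$:

*If $\rho(X)\ge\alpha$, then for every $A$ some $a\in X$ has $w(a/A)\ge\alpha$.*

This is trivial for $\alpha=0$. At limits it follows by compactness, because $w(x/A)\ge\beta$ is a partial type over $A$: its negation is a disjunction of formulas witnessing algebraicity.

Suppose $\rho(X)\ge\alpha+1$. Take $\psi(x,b)$ that defines a subset of $X$ of rank $\ge\alpha$ and strongly divides over some $A'\supseteq A$. Choose $B\supseteq A'$ with $b\in\operatorname{dcl}(B)$. By induction, some $a$ satisfying $\psi(x,b)$ has $w(a/B)\ge\alpha$. By $(*)$ and Lemma 7,
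$$w(a/A)\ge w(a/A')>w(a/B)\ge\alpha.$$
This completes the induction.

Every element of $R^m\times G^n$ has cost at most $\omega m+n$, so $\rho(R^m\times G^n)\le\omega m+n$. Likewise every sort $R^m/E$ has rank at most $\omega m$. Hence $(R,G)$ is superrosy.

### Lower bounds

If $R$ expands a field, then for each $n$ there is a linear map $f_n:R^n\to R$ that is injective on $G^n$. Take $f_1(x)=x$ and $f_{n+1}(x,y)=f_n(x)+cy$, where $c$ is not of the form
$$\frac{f_n(g)-f_n(g')}{h'-h}\qquad(g,g'\in G^n,\ h,h'\in G,\ h\ne h').$$
Such a $c$ exists by (A).

Assume that $m=0$ or that $R$ expands a field. We show by induction on $\omega m+n$ that $\rho(X)\ge\omega m+n$ whenever there is a definable injection $F:R^m\times G^n\to X$. The case $m=n=0$ is trivial.

If $n>0$, let $F$ and $X$ be defined over a tuple $c$. The sets $F(R^m\times G^{n-1}\times\{g\})$, for $g\in G$, are pairwise disjoint and have rank $\ge\omega m+(n-1)$. Any one of them with $g\notin\operatorname{acl}(c)$ strongly divides over $c$, which gives the bound.

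If $n=0<m$, then $f_l$ embeds $R^{m-1}\times G^l$ in $R^m$. So $\rho(X)\ge\omega(m-1)+l$ for all $l$, and $\rho(X)\ge\omega m$. This proves Theorem 3. ∎

## 4. Proof of Theorem 2

Hypothesis (1) gives (A). Hypothesis (3) and o-minimality give (C), so Lemma 4 is available. It remains to check (B).

We claim that every $A$-definable $X\subseteq R$ agrees, outside some thin set $T\subseteq\operatorname{dcl}(AG)$, with an $A$-definable finite union $Y$ of points and intervals. This property is preserved by Boolean combinations. So by (2) we may assume $X=\bigcup_{g\in G^n}X_g$, where the family $(X_z)_{z\in R^n}$ is $L$-definable over $A$.

Put $Y=\bigcup_{g\in G^n}\operatorname{int}X_g\subseteq X$. By Lemma 4, this is a finite union of intervals. By o-minimality, the boundaries of the $X_z$ have at most $N$ points, for some $N$. Let $f_i(z)$ be the $i$th boundary point of $X_z$, or $0$ if there is none. Then $X\setminus Y\subseteq T:=\bigcup_{i\le N}f_i(G^n)$, which proves the claim.

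Now take any $X,Y,T$ as in the claim. If $Y$ contains an interval $I$, then $X\supseteq I\setminus T$. Otherwise $Y$ is finite and $X\subseteq Y\cup T\subseteq\operatorname{acl}(AG)$. So (B) holds, and Theorem 3 applies. ∎

## 5. Proof of Theorem 1

Call the given structure $(R_0,G_0)$, and let $(R,G)$ be a monster elementary extension. Let $L$ be the language of ordered rings with constants for $R_0$. For $Z\subseteq R$, let $\langle Z\rangle$ be the real closure of $R_0(Z)$ in $R$. Thus $\langle AG\rangle$ is the union of the thin sets $f(G^n)$ with $f$ $L$-definable over $A$.

Every $G^{[m]}$ has finite index in $G$, since $[G^{[m]}:G^{[mp]}]\le[G:G^{[p]}]$. Hence each coset of $G^{[m]}$ in $G$ meets $G_0$ and is $\emptyset$-definable. Each coset is dense in $J=R^{>0}$, since $x\mapsto cx^m$ is a homeomorphism of $R^{>0}$ for $c>0$.

### Good fields

For $g\in G^n$ and $k\in\mathbb Z^n$, write $g^k=\prod g_i^{k_i}$. Call a parameter set $K=\langle K\rangle$ *good* if every tuple $g$ from $G$ that is algebraically dependent over $K$ satisfies $g^k\in K$ for some $k\ne0$.

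**Lemma 8.** *The field $R_0$ is good. Moreover, for any good $K$:*

- (i) *If $a\in G\setminus K$, then $\langle Ka\rangle$ is good. Each $h\in G\cap\langle Ka\rangle$ satisfies $h^m=ca^l$ for some $m\ge1$, $l\in\mathbb Z$ and $c\in G\cap K$.*
- (ii) *If $a\notin\langle KG\rangle$, then $\langle Ka\rangle$ is good and $G\cap\langle Ka\rangle=G\cap K$.*

*Proof.* Suppose $g$ is dependent over $R_0$. Take a relation $\sum_{i=0}^sc_ig^{k_i}=0$ with $c_i\in R_0^\times$, distinct $k_i$, and $s$ minimal. Then $(g^{k_i-k_0})_{1\le i\le s}$ is a nondegenerate solution of $\sum_{i=1}^s(-c_i/c_0)x_i=1$. This equation has finitely many nondegenerate solutions in $G_0$, so by elementarity it has no new ones in $G$. Hence $g^{k_1-k_0}\in R_0$.

(i) If $g$ is dependent over $\langle Ka\rangle$, then $(g,a)$ is dependent over $K$. So $g^ka^{-l}\in G\cap K$ for some $(k,l)\ne0$, and $k\ne0$ because $a$ is transcendental over $K$. This proves goodness. The case of a single element $g=h$ gives the second assertion.

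(ii) Since $a$ is transcendental over $K(G)$, a tuple from $G$ that is dependent over $\langle Ka\rangle$ is already dependent over $K$. Both assertions follow. ∎

Any $a\in R$ can be adjoined to a good $K$ by finitely many such steps, without leaving $\langle KGa\rangle$. Use steps (i) if $a\in\langle KG\rangle$, and one step (ii) otherwise. In particular, every finite $A$ lies in a good field $K\subseteq\langle AG\rangle$.

### Verification of (A)

Suppose a thin set contains an interval. Composing with a semialgebraic map of that interval onto $R$, we get $R=f(G^n)$ with $f$ semialgebraic. By elementarity we may take $f$ to be defined over $R_0$. By saturation, choose $g_0,\dots,g_n\in G$ algebraically independent over $R_0$. Their sum equals $f(h)$ for some $h\in G^n$, so it lies in the good field $K=\langle h\rangle$.

The group $G/(G\cap K)$ is torsion-free, so the images of the $g_i$ generate a free abelian group. Lift a basis to a tuple $t$ from $G$. By goodness, $t$ is algebraically independent over $K$. Write $g_i=c_it^{k_i}$ with $c_i\in G\cap K$. Then $\sum c_it^{k_i}\in K$. The $c_i$ are positive, so no terms cancel, and every $k_i$ is $0$. Thus $g_0,\dots,g_n\in K$. But $K$ has transcendence degree at most $n$ over $R_0$, a contradiction.

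### Verification of (B) and (C)

**Lemma 9.** *Let $K$ be good, and let $a,a'\notin K$ realize the same cut over $K$. Then $a$ and $a'$ have the same type over $K$ in $(R,G)$ in each of these cases:*

- (i) *$a\in G$, and $a'\in aG^{[m]}$ for all $m\ge1$;*
- (ii) *$a,a'\notin\langle KG\rangle$.*

*Proof.* Let $\mathcal F$ be the set of ordered field isomorphisms $\sigma:K_1\to K_2$ between good fields that fix $R_0$ pointwise and map $G\cap K_1$ onto $G\cap K_2$. Such a $\sigma$ preserves cosets of $G^{[m]}$. Indeed, write $c\in G\cap K_1$ as $\gamma d^m$ with $\gamma\in G_0$ and $d\in G$. Then $d\in K_1$, and $\sigma(c)=\gamma\,\sigma(d)^m$.

Let $a\notin K_1$, and let $a'$ realize the image under $\sigma$ of the cut of $a$. Then $\sigma$ extends to an ordered field isomorphism $\tau:\langle K_1a\rangle\to\langle K_2a'\rangle$ with $\tau(a)=a'$. We have $\tau\in\mathcal F$ in the following two cases.

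(i) Suppose $a\in G$ and $a'\in aG^{[m]}$ for all $m$. By Lemma 8(i), both fields are good, and any $h\in G\cap\langle K_1a\rangle$ satisfies some $h^m=ca^l$ with $c\in G\cap K_1$. Then
$$\tau(h)^m=\sigma(c)\,a'^{\,l}\in ca^lG^{[m]}=G^{[m]}.$$
As $\tau(h)>0$, this gives $\tau(h)\in G$. The same argument applies to $\tau^{-1}$.

(ii) Suppose $a\notin\langle K_1G\rangle$ and $a'\notin\langle K_2G\rangle$. Then Lemma 8(ii) applies on both sides.

Given $a$ as in either case, a suitable $a'$ exists by saturation. In (i) this uses the density of the cosets, and in (ii) it uses (A). Every element of $R$ can be reached by finitely many such steps, and $\mathcal F$ is closed under inverses. So $\mathcal F$ is a back-and-forth system, and its members are elementary. The lemma is the case $\sigma=\mathrm{id}_K$. ∎

Let $X\subseteq R$ be definable over $A$, which we may assume finite. Choose a good $K$ with $A\subseteq K\subseteq\langle AG\rangle$.

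Suppose $X\not\subseteq\operatorname{acl}(AG)$. Then some $a\in X$ lies outside $\langle KG\rangle=\langle AG\rangle$. By Lemma 9(ii), $X$ contains every element outside $\langle KG\rangle$ that has the same cut over $K$ as $a$. By compactness, $X\supseteq I\setminus T$ for some interval $I$ and thin set $T$. This proves (B).

Suppose $X\subseteq G$. By Lemma 9(i) and compactness, each $a\in X\setminus K$ lies in a set $I\cap S\subseteq X$, where $I\subseteq R^{>0}$ is an interval with endpoints in $K\cup\{\infty\}$ and $S$ is a coset of some $G^{[m]}$. These sets and the points of $X\cap K$ form a cover of $X$ by $K$-definable sets. By compactness, finitely many of them suffice. This proves (C).

Theorem 3 now shows that $(R,G)$ is superrosy, with $\rho(G)=1$ and $\rho(R)=\omega$. Naming the elements of $R_0$ did not change ranks, so Theorem 1 follows. ∎
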